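# A short proof of the Schnee–Yngvason theorem on bosons in disc-shaped traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schnee and Yngvason proved that the ground state energy of a dilute three-dimensional Bose gas in a thin trap is given, to leading order, by a two-dimensional Gross–Pitaevskii functional with a logarithmic coupling constant. We give a short proof that treats all parameter regimes at once and allows hard cores. Both bounds come from one two-body lemma. The upper bound uses a trial state whose energy estimate has no three-body terms. The lower bound reduces to a fixed number of particles.

## 1. The result

Write $\mathbf x=(x,z)\in\mathbb R^2\times\mathbb R$. Let $E$ be the bosonic ground state energy of

$$
H=\sum_{i=1}^N\Big(-\Delta_i+V_L(x_i)+h^{-2}V^\perp(z_i/h)\Big)+\sum_{i<j}v_a(\mathbf x_i-\mathbf x_j),
$$

where $V_L(x)=L^{-2}V(x/L)$ and $v_a(\mathbf x)=a^{-2}v(\mathbf x/a)$. The fixed potentials $V$ and $V^\perp$ are locally bounded and tend to $+\infty$ at infinity. The fixed interaction $v:\mathbb R^3\to[0,\infty]$ is radial, has finite range $r_0$, and has scattering length $1$.

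Let $e^\perp$ and $s>0$ be the ground state energy and normalized ground state of $-d^2/dz^2+V^\perp$, and put $\kappa=\int s^4$. For $g>0$, the Gross–Pitaevskii (GP) energy per particle is

$$
e=\min_{\|\varphi\|_2=1}\int_{\mathbb R^2}\Big(|\nabla\varphi|^2+V_L|\varphi|^2+4\pi Ng|\varphi|^4\Big).
$$

From now on $\varphi$ denotes the positive minimizer. The GP density is $\rho=N\varphi^2$, and the mean density is $\bar\rho=N\int\varphi^4$.

**Theorem 1** (Schnee–Yngvason [1, Theorem 1.1]). *Let $V$ be homogeneous of degree $p>0$, and let*

$$
g=\Big|\frac h{\kappa a}-\ln(\bar\rho h^2)\Big|^{-1}.\tag{1}
$$

*If $N\to\infty$, $h/L\to0$, $a/h\to0$ and $h^2\bar\rho g\to0$, then*

$$
\frac{E-Nh^{-2}e^\perp}{Ne}\to1.\tag{2}
$$

Here $\bar\rho$ is given by the general, self-consistent definition in [1]. That paper also uses the explicit Thomas–Fermi mean density at unit coupling, $\bar\rho_1=\mathrm{const}\cdot N^{p/(p+2)}L^{-2}$. We prove the theorem with either density in (1). The condition $h^2\bar\rho g\to0$ must refer to $\bar\rho$, as Remark 2 in Section 6 shows.

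We deduce Theorem 1 from a slightly more general statement, which does not require homogeneity.

**Theorem 2.** *Assume that $V\ge0$ and that $V(x')\le C(1+V(x))$ whenever $|x-x'|\le1$. Then (2) holds along every sequence of parameters $(N,L,h,a,g)$ such that*

$$
\frac ah\to0,\qquad h^2e\to0,\qquad g\Big(\frac h{\kappa a}+\ln\frac1{h^2e}\Big)\to1.\tag{3}
$$

### Previous work

The form of the coupling constant is due to Petrov, Holzmann and Shlyapnikov [2]. The only proof of Theorem 1 known to me is the one in [1], which is abridged in [3, Chapter 9]. Chen, Wu and Zhang [4] obtain the next order on a thin torus with $Ng$ of order one, by a much longer argument. Boßmann [5] treats the dynamics.

The proof in [1] makes three case distinctions:

- whether $h/a$ dominates $|\ln(\bar\rho h^2)|$;
- whether $\bar\rho h^2$ is bounded;
- whether $Ng$ is bounded.

Its main lower bound uses two Dyson lemmas, two applications of Temple's inequality, a perturbative calculation of a planar scattering length, and six coupled auxiliary parameters. The remaining cases and the trap are handled by adapting arguments from [7–11] and generalized Poincaré inequalities [12].

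### What is new

The proof below makes none of these case distinctions and quotes no many-body energy estimate. It has three ingredients.

1. **One two-body lemma** (Section 3). It identifies $1/g$ as the sum of a three-dimensional and a two-dimensional resistance in series. It holds whether the interparticle distance is larger or smaller than $h$.
2. **A trial state normalized one particle at a time** (Section 4). The cross terms in its kinetic energy vanish exactly.
3. **Columns with a fixed number of particles** (Section 5). In such a column the wave function tends to a constant in $L^2$, and different pairs draw their energy from disjoint sets of configurations.

Several ideas are borrowed. The nearest-neighbour trial function and the argument along rays are Dyson's [6]. Neumann boxes and superadditivity were used by Lieb and Yngvason [7], and division by the GP minimizer by Lieb, Seiringer and Yngvason [9]. The two-scale pair function is the one in [1]. The cancellation in item 2 is the chain rule for Fisher information.

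### Standard facts used

**(F1) Scattering length** [8, Appendix A]. For $r>r_0a$,

$$
\min\Big\{\int_{|\mathbf y|<r}\big(2|\nabla f|^2+v_af^2\big):\ f=1\text{ on }|\mathbf y|=r\Big\}=\frac{8\pi a}{1-a/r}.
$$

The minimizer $f_r$ is radial and satisfies $0\le f_r\le1$.

**(F2) One-body ground states.** The operator $-d^2/dz^2+V^\perp$ has a spectral gap, and $s\in C^1$. The GP minimizer exists, is positive and $C^1$, and satisfies [9; 10, Section 2]

$$
(-\Delta+V_L+8\pi g\rho)\varphi=\mu\varphi,\qquad \mu=e+4\pi g\bar\rho.
$$

**(F3) Ground state substitution.** Let $\phi>0$ solve $(-\Delta+W)\phi=q\phi$, with $q$ bounded and $W$ locally bounded and bounded below. Then, for real $F$ with $F\phi\in L^2$,

$$
\int\big(|\nabla(F\phi)|^2+WF^2\phi^2\big)=\int\big(|\nabla F|^2+qF^2\big)\phi^2.
$$

**(F4) Interior gradient estimate** [13, Theorem 3.9, and mollification]. On concentric discs,

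$$
\|\nabla\psi\|_{L^\infty(B_{r/2})}\le C\big(r^{-1}\|\psi\|_{L^\infty(B_r)}+r\|\Delta\psi\|_{L^\infty(B_r)}\big).
$$

## 2. Preliminaries

By scaling we set $h=1$. Constants $c,C$ depend only on $V,V^\perp,v$ and on any subscripts. In Sections 2–5, limits are taken along a sequence satisfying (3).

The basic length is

$$
\ell_0=(g/e)^{1/2}.
$$

It plays the role of the horizontal interparticle distance. By (3),

$$
g\le Ca\to0,\qquad \frac a{\ell_0^2}=(1+o(1))\Big(\frac e\kappa+ae\ln\frac1e\Big)\to0.\tag{4}
$$

We also have

$$
4\pi g\bar\rho\le e,\qquad 8\pi g\rho\le\mu\le2e,\qquad\text{and hence}\qquad \rho\le\frac1{4\pi\ell_0^2}.\tag{5}
$$

The first inequality is clear from the functional, and it gives $\mu\le2e$. To see that $8\pi g\rho\le\mu$ (cf. [10, Lemma 2.1]), test the GP equation with $(\varphi-M)_+$, where $8\pi NgM^2=\mu$. This gives

$$
\int|\nabla(\varphi-M)_+|^2+\int(V_L+8\pi g\rho-\mu)\,\varphi\,(\varphi-M)_+=0.
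$$

The second integrand is positive where $\varphi>M$, so $\varphi\le M$.

Bose symmetry can be ignored. Indeed, replace $\Psi$ by the square root of the average of $|\Psi|^2$ over permutations. This preserves the norm and the potential energy, and by Cauchy–Schwarz it does not increase the kinetic energy. So $E$ is the infimum of the energy over all normalized real $\Psi$.

For a probability measure $\nu$ on $\mathbb R^3$, put

$$
\mathcal D_n^\nu(F)=\int\Big(|\nabla F|^2+\sum_{i<j\le n}v_a(\mathbf x_i-\mathbf x_j)F^2\Big)\,d\nu^{n},
$$

where $\nabla$ is the gradient in all $3n$ variables. Let $dP=\varphi(x)^2s(z)^2\,d\mathbf x$. For a normalized $\Psi=F\prod_i\varphi(x_i)s(z_i)$, (F2) and (F3) give

$$
\langle\Psi,H\Psi\rangle-N(e^\perp+e)=\mathcal D_N^P(F)+4\pi gN\bar\rho-8\pi g\int\sum_i\rho(x_i)\,F^2\,dP^N.\tag{6}
$$

We must show that the infimum of the right side is $o(Ne)$.

## 3. Two particles

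Let $y$ be the horizontal separation of two particles and $z_1,z_2$ their heights. Put $S=s(z_1)s(z_2)$. For a real function $u(y,z_1,z_2)$ in the $S^2$-weighted space $H^1$ on $\{|y|<b\}\times\mathbb R^2$, define

$$
D(u)=\int_{|y|<b}\int_{\mathbb R^2}\Big(2|\nabla_yu|^2+|\partial_{z_1}u|^2+|\partial_{z_2}u|^2+v_a(y,z_1-z_2)u^2\Big)S^2\,dz_1dz_2\,dy.
$$

Let $\bar u(y)=\int uS^2\,dz_1dz_2$, and let $\langle u\rangle$ be the mean of $\bar u$ over the disc $|y|<b$.

We also use the coordinates $z_{1,2}=z\pm\zeta/2$ and $\mathbf y=(y,\zeta)\in\mathbb R^3$. Put

$$
S_R(z)=\min_{|\zeta|\le R}s(z+\zeta/2)\,s(z-\zeta/2),\qquad \kappa_R=\int S_R^2\,dz.
$$

Then $\kappa_R>0$, and $\kappa_R\uparrow\kappa$ as $R\downarrow0$ by monotone convergence.

**Lemma 3.** *Let $2r_0a<R<\min(1,b)$.*

*(i) There is a function $f(\mathbf y)$ with $0\le f\le1$, equal to $1$ for $|y|\ge b$, such that*

$$
D(f)\le8\pi\Big(\frac{1-a/R}{\kappa a}+2\ln\frac bR\Big)^{-1}.
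$$

*(ii) For every $u$,*

$$
\sqrt{8\pi}\,|\langle u\rangle|\le\Big[\Big(\frac1{\kappa_Ra}+2\ln\frac bR\Big)^{1/2}+\frac CR\Big]D(u)^{1/2}.
$$

*Proof.* (i) Extend $f_R$ from (F1) by $1$. For $\theta\in[0,1]$, set

$$
f=\theta f_R(\mathbf y)\quad\text{for }|y|\le R,\qquad f=\theta+(1-\theta)\frac{\ln(|y|/R)}{\ln(b/R)}\quad\text{for }R\le|y|\le b.
$$

By Cauchy–Schwarz, $\int S^2\,dz\le\kappa$ for every $\zeta$. Hence

$$
D(f)\le8\pi\Big(\frac{\theta^2}A+\frac{(1-\theta)^2}B\Big),\qquad A=\frac{1-a/R}{\kappa a},\quad B=2\ln\frac bR.
$$

Take $\theta=A/(A+B)$.

(ii) Split $D=D(u)$ as $D_{\rm in}+D_{\rm out}$, according to whether $|y|<R$ or $|y|>R$. Let $U$ be the uniform probability density on the shell $R/2<|\mathbf y|<R$. Its marginal $\omega(y)=\int U\,d\zeta$ is radial, is supported in $|y|\le R$, and is at most $CR^{-2}$. Define the seminorm

$$
\|u\|_*^2=\int U(\mathbf y)\,S_R(z)^2\,u^2\,d\mathbf y\,dz.
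$$

*Three-dimensional step.* Fix $z$ and a unit vector $\mathbf n\in\mathbb R^3$. Apply (F1) to the radial function $\mathbf y\mapsto u(|\mathbf y|\mathbf n,z)$ on the ball of radius $r\in(R/2,R)$. Its energy there is at least $8\pi a\,u(r\mathbf n,z)^2$. Averaging over $r\mathbf n$ with density $U$ gives

$$
\int_{|\mathbf y|<R}\big(2|\nabla_{\mathbf y}u|^2+v_au^2\big)\,d\mathbf y\ge8\pi a\int Uu^2\,d\mathbf y.
$$

Multiply by $S_R(z)^2$ and integrate in $z$. On this ball $S_R\le S$, and $2|\partial_\zeta u|^2\le|\partial_{z_1}u|^2+|\partial_{z_2}u|^2$. Therefore

$$
\|u\|_*^2\le\frac{D_{\rm in}}{8\pi a}.
$$

*Transverse step.* Fix $y$. The function $w=S(u-\bar u)$ is orthogonal in $L^2(\mathbb R^2)$ to $S$, which is the ground state of $K=\sum_{i=1,2}(-\partial_{z_i}^2+V^\perp(z_i)-e^\perp)$. Since $K$ has a gap and $V^\perp$ is bounded below, $\|w\|_{H^1}^2\le C\langle w,Kw\rangle$. The one-dimensional Sobolev inequality in $\zeta$ and (F3) give

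$$
\int\sup_\zeta w^2\,dz\le C\|w\|_{H^1}^2\le C\int\big(|\partial_{z_1}u|^2+|\partial_{z_2}u|^2\big)S^2\,dz_1dz_2.
$$

Integrating against $\omega(y)\,dy$ yields $\|u-\bar u\|_*^2\le CR^{-2}D$. Also $\|\bar u\|_*^2=\kappa_R\int\omega\bar u^2\ge\kappa_R(\int\omega\bar u)^2$. By the triangle inequality and $\kappa_R\ge\kappa_1$,

$$
\Big|\int\omega\bar u\Big|\le\Big(\frac{D_{\rm in}}{8\pi\kappa_Ra}\Big)^{1/2}+\frac CR D^{1/2}.\tag{7}
$$

*Two-dimensional step.* Let $m(r)$ be the mean of $\bar u$ on the circle $|y|=r$. By Jensen's inequality, the annulus $r<|y|<r'$ contributes at least $4\pi\int_r^{r'}m'(t)^2\,t\,dt$ to $D$. Cauchy–Schwarz then gives

$$
|m(b)-m(R)|^2\le\frac{2\ln(b/R)}{8\pi}D_{\rm out},\qquad |m(r')-m(r)|^2\le\frac{\ln(r'/r)}{4\pi}D.\tag{8}
$$

Average the second inequality over $r=|y|$, first uniformly on the disc with $r'=b$, and then against $\omega$ with $r'=R$. Since $\int_{|y|<r'}\ln(r'/|y|)\,dy=\pi r'^2/2$, we obtain

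$$
|\langle u\rangle-m(b)|+\Big|m(R)-\int\omega\bar u\Big|\le CD^{1/2}.\tag{9}
$$

Combining (7), (8) and (9),

$$
\sqrt{8\pi}\,|\langle u\rangle|\le\Big(\frac{D_{\rm in}}{\kappa_Ra}\Big)^{1/2}+\Big(2D_{\rm out}\ln\frac bR\Big)^{1/2}+\frac CRD^{1/2}.
$$

Cauchy–Schwarz on the first two terms proves (ii). ∎

**Corollary 4.** *Let $b=\lambda\ell_0$ with $\lambda>0$ fixed. Then there is an $f$ as in Lemma 3(i) with $D(f)\le(1+o(1))\,8\pi g$. Moreover, uniformly in $u$,*

$$
D(u)\ge(1-o(1))\,8\pi g\,\langle u\rangle^2.
$$

*Proof.* Take $R=(a\min(1,b^2))^{1/4}$. By (4), $a\ll R^2\ll\min(1,b^2)$, so Lemma 3 applies eventually. Also $\kappa_R\to\kappa$, $a/R\to0$, $g/R^2\to0$ and $g\ln R\to0$. Since $b^2=\lambda^2g/e$ and $g\ln g\to0$,

$$
2g\ln(b/R)=g\ln(1/e)+o(1).
$$

Insert this in Lemma 3 and use (3). ∎

## 4. Upper bound

**Lemma 5.** *Let $f$ be as in Lemma 3(i), and suppose that $\eta:=b^2/(4\ell_0^2)<1$. Then*

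$$
\frac EN-e^\perp\le e+4\pi g\bar\rho\Big(\frac{D(f)}{8\pi g(1-\eta)^2}-1\Big)+2\eta e.
$$

*Proof.* Put $G_1=1$ and $G_i=\min_{j<i}f(\mathbf x_i-\mathbf x_j)$ for $i\ge2$. Define

$$
Z_i(\mathbf x_1,\dots,\mathbf x_{i-1})=\int G_i^2\,dP(\mathbf x_i),\qquad F_i=Z_i^{-1/2}G_i,\qquad\Phi_i=F_1\cdots F_i.
$$

We have $G_i=1$ unless $x_i$ lies in one of $i-1$ discs of radius $b$. So (5) gives $Z_i\ge1-\pi b^2\|\rho\|_\infty\ge1-\eta$.

Since $\int F_i^2\,dP(\mathbf x_i)=1$, each $\Phi_i^2\,dP^i$ is a probability measure. The law $P_j$ of $\mathbf x_j$ under this measure is the same for all $i\ge j$. Since $F_j^2\le(1-\eta)^{-1}$,

$$
P_j\le(1-\eta)^{-1}P.\tag{10}
$$

Let $\partial$ be a partial derivative in one of the variables $\mathbf x_1,\dots,\mathbf x_{i-1}$. With the inner product of $L^2(dP(\mathbf x_i))$,

$$
\partial F_i=Z_i^{-1/2}\big(\partial G_i-\langle F_i,\partial G_i\rangle F_i\big).
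$$

Thus $\|\partial F_i\|\le Z_i^{-1/2}\|\partial G_i\|$, and $\partial F_i$ is orthogonal to $F_i$. By this orthogonality, the cross term in $|\partial(\Phi_{i-1}F_i)|^2$ integrates to zero. For derivatives in $\mathbf x_i$ there is no cross term, and $\partial F_i=Z_i^{-1/2}\partial G_i$. Therefore

$$
\mathcal D_i^P(\Phi_i)\le\mathcal D_{i-1}^P(\Phi_{i-1})+\frac1{1-\eta}\int\Phi_{i-1}^2\Big(|\nabla G_i|^2+\sum_{j<i}v_a(\mathbf x_i-\mathbf x_j)G_i^2\Big)dP^i.
$$

Almost everywhere, the gradient of a finite minimum is the gradient of one of its terms. So the last bracket is at most $\sum_{j<i}W(\mathbf x_i-\mathbf x_j)$, where $W=2|\nabla f|^2+v_af^2$.

Since $\int\varphi(x)^2\varphi(x+y)^2\,dx\le\bar\rho/N$ for every $y$,

$$
\iint W(\mathbf x-\mathbf x')\,dP(\mathbf x)\,dP(\mathbf x')\le\frac{\bar\rho}N D(f).
$$

Using (10) and summing over $i$, we find

$$
\mathcal D_N^P(\Phi_N)\le\frac{N\bar\rho\,D(f)}{2(1-\eta)^2}.
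$$

Finally, $P-(1-\eta)P_j$ is a positive measure of mass $\eta$, and $\int\rho\,dP=\bar\rho$. Hence $\int\rho\,dP_j\ge\bar\rho-\eta\|\rho\|_\infty$. Insert $F=\Phi_N$ in (6) and use $8\pi g\|\rho\|_\infty\le2e$. ∎

Fix $\eta\in(0,1)$ and take $b=2\sqrt\eta\,\ell_0$. Lemma 5, Corollary 4 and $4\pi g\bar\rho\le e$ give

$$
\limsup\frac{E-Ne^\perp}{Ne}\le(1-\eta)^{-2}+2\eta.
$$

Letting $\eta\to0$ proves the upper bound in Theorem 2.

## 5. Lower bound

Fix $\delta\in(0,1)$. Tile $\mathbb R^2$ by squares $Q$ of side

$$
\ell=\ell_0/\sqrt\delta,\qquad\text{so that}\qquad g/\ell^2=\delta e.
$$

On the column $Q\times\mathbb R$, define the probability measure $d\nu_Q=\ell^{-2}s(z)^2\,dx\,dz$. Let $\Lambda_n(\nu)$ be the infimum of $\mathcal D_n^\nu(F)$ subject to $\int F^2d\nu^n=1$, with no symmetry or boundary condition imposed.

### A fixed number of particles in a column

**Lemma 6.** *For each fixed $n\ge2$,*

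$$
\Lambda_n(\nu_Q)\ge(1-o(1))\,\frac{4\pi g}{\ell^2}\,n(n-1).
$$

*Proof.* Write $\nu=\nu_Q$. It suffices to consider normalized $F\ge0$ with $\mathcal D_n^\nu(F)\le4\pi gn^2/\ell^2$.

The Neumann gap of $Q$ is $\pi^2/\ell^2$, and the transverse gap is a positive constant. Hence the variance of $F$ under the product measure $\nu^n$ satisfies

$$
\operatorname{Var}F\le C(\ell^2+1)\,\mathcal D_n^\nu(F)\le C_n(g+\delta e)\to0.
$$

Thus $\|F-1\|_{L^2(\nu^n)}\to0$, uniformly over such $F$.

Fix a small $\varepsilon>0$ and put $b=\varepsilon\ell$. For $i<j$, write $x_i=X+y/2$ and $x_j=X-y/2$. Let $A_{ij}$ be the set of configurations in which

- $|y|<b$;
- $X$ is at distance more than $b$ from $\partial Q$;
- the $n-1$ points $X$ and $x_k$, $k\ne i,j$, are at mutual distances more than $2b$.

On $A_{ij}$, the only pair at horizontal distance less than $b$ is $(i,j)$. So the sets $A_{ij}$ are disjoint.

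Let $\alpha$ be the probability that $n-1$ independent uniform points of $Q$ satisfy the last two conditions. It depends only on $n$ and $\varepsilon$, and $\alpha\ge1-C_n\varepsilon$. Thus $\nu^n(A_{ij})=\pi\varepsilon^2\alpha$ is a fixed positive number. It follows that the mean of $F$ over $A_{ij}$ tends to $1$.

Now freeze $X$ and the $\mathbf x_k$ with $k\ne i,j$. Each nonempty slice of $A_{ij}$ is exactly $\{|y|<b\}\times\mathbb R^2$. Also $|\nabla_{x_i}F|^2+|\nabla_{x_j}F|^2\ge2|\nabla_yF|^2$. Apply Corollary 4 on each slice, and then Jensen's inequality in the frozen variables. This shows that $A_{ij}$ contributes to $\mathcal D_n^\nu(F)$ at least

$$
(1-o(1))\,\frac{8\pi g}{\ell^2}\,\alpha\,\Big(\frac1{\nu^n(A_{ij})}\int_{A_{ij}}F\,d\nu^n\Big)^2=(1-o(1))\,\frac{8\pi g}{\ell^2}\,\alpha.
$$

Sum over the $n(n-1)/2$ pairs, pass to the limit, and then let $\varepsilon\to0$. ∎

### The GP density is nearly constant on the relevant squares

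Call $Q$ *good* if it contains a point $x_0$ with $V_L(x_0)\le e/\delta$ and $g\rho(x_0)\ge\delta e$.

**Lemma 7.** *Uniformly over good squares, $\sup_Q\rho/\inf_Q\rho\to1$.*

*Proof.* Let $e_0>0$ be the ground state energy of $-\Delta+V$. Since $e\ge e_0L^{-2}$, the radius $r=(e_0/e)^{1/2}$ is at most $L$. On the disc $B_r(x_0)$, the assumption on $V$ gives

$$
V_L\le C\big(L^{-2}+V_L(x_0)\big)\le C_\delta e.
$$

The function $\psi=(g\rho/e)^{1/2}$ is a multiple of $\varphi$. By (5) and the GP equation, $\psi\le1$ and $|\Delta\psi|\le C_\delta e$ on this disc. By (F4), $|\nabla\psi|\le C_\delta\sqrt e$ on $B_{r/2}(x_0)$.

Since $\ell\sqrt e=\sqrt{g/\delta}\to0$, the smaller disc eventually contains $Q$, and the oscillation of $\psi$ on $Q$ is at most $C_\delta\sqrt g\to0$. As $\psi(x_0)\ge\sqrt\delta$, the claim follows. ∎

### Summing over columns

Let $k=\lceil1/\delta\rceil$. For a good square $Q$, let $P_Q$ be $P$ conditioned on $Q\times\mathbb R$. By Lemma 7, $dP_Q/d\nu_Q\to1$ uniformly. So Lemma 6 shows that eventually, for all good $Q$ and all $n\le k$,

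$$
\Lambda_n(P_Q)\ge(1-\delta)\,\frac{4\pi g}{\ell^2}\,n\,\big(\min(n,k)-1\big).\tag{11}
$$

The cases $n=0,1$ are trivial.

The bound (11) then holds for $n>k$ as well, because $\Lambda_n\ge(n/k)\Lambda_k$. To see this, keep only the terms of $\mathcal D_n$ whose indices lie in a given $k$-element subset. For normalized $F$, their sum is at least $\Lambda_k$. On averaging over subsets, each gradient term gets weight $k/n$, and each interaction term gets weight at most $k/n$.

Define $\rho_-=\inf_Q\rho$ on each good square $Q$, and $\rho_-=0$ elsewhere. Put $t_Q=\ell^2\inf_Q\rho$. By (5), $2t_Q\le k$. Hence, for every $n\ge0$,

$$
n\min(n,k)\ge2t_Qn-t_Q^2.\tag{12}
$$

Let $\Psi=F\prod_i\varphi(x_i)s(z_i)$ be real and normalized, and write $\mathbb E$ for expectation under $F^2dP^N$. We may assume that $\langle\Psi,H\Psi\rangle\le N(e^\perp+e)$, since otherwise there is nothing to prove. Then

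$$
\mathbb E\sum_iV_L(x_i)\le Ne.\tag{13}
$$

Partition configuration space according to which column contains each particle. On each piece, the number $n_Q$ of particles in the column over $Q$ is constant. Drop the interactions between different columns and the energy in the columns that are not good. In each good column apply (11) and (12), with the particles of the other columns frozen. This gives

$$
\begin{aligned}
\mathcal D_N^P(F)&\ge(1-\delta)\,\frac{4\pi g}{\ell^2}\,\mathbb E\sum_{Q\text{ good}}\big(2t_Qn_Q-t_Q^2-n_Q\big)\\
&\ge(1-\delta)\,8\pi g\,\mathbb E\sum_i\rho_-(x_i)-4\pi gN\bar\rho-4\pi\delta Ne.
\end{aligned}
$$

In the second line we used $\sum_Qt_Q^2/\ell^2\le\int\rho^2=N\bar\rho$ and $g/\ell^2=\delta e$. By (6),

$$
\langle\Psi,H\Psi\rangle-N(e^\perp+e)\ge-4\pi\delta Ne-8\pi\,\mathbb E\sum_i g\big(\rho-(1-\delta)\rho_-\big)(x_i).\tag{14}
$$

Eventually we have, at every point of $\mathbb R^2$,

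$$
g\big(\rho-(1-\delta)\rho_-\big)\le\delta(e+V_L).
$$

On a good square this holds because the left side is at most $2\delta g\rho\le\delta e$, by Lemma 7 and (5). At any point of another square, either $g\rho<\delta e$, or $\delta V_L>e\ge g\rho$.

By (13), the right side of (14) is therefore at least $-20\pi\delta Ne$. Hence

$$
\liminf\frac{E-Ne^\perp}{Ne}\ge1-20\pi\delta.
$$

Letting $\delta\to0$ completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 1

Since $V$ is homogeneous, locally bounded and tends to infinity, $c|x|^p\le V(x)\le C|x|^p$. So $V$ satisfies the assumption of Theorem 2, and it remains to check (3).

We first show that, for all $N,L,g$,

$$
e\asymp L^{-2}(1+Ng)^{p/(p+2)},\qquad 4\pi g\bar\rho\le e\le C(g+N^{-1})\bar\rho,\tag{15}
$$

where $\asymp$ means that the ratio is bounded above and below by positive constants. By scaling, take $L=1$.

A smooth bump of radius $(1+Ng)^{1/(p+2)}$, used as a trial function, gives $e^{1+2/p}\le C(1+Ng)$. Since $c\int|x|^p\varphi^2\le e$, half the mass of $\varphi^2$ lies in a disc of radius $Ce^{1/p}$. By Cauchy–Schwarz, $\int\varphi^4\ge ce^{-2/p}$. These two bounds give

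$$
e\le C(1+Ng)\int\varphi^4=C(g+N^{-1})\bar\rho.
$$

Finally, $e\ge e_0$ and $e\ge4\pi Ng\int\varphi^4\ge cNg\,e^{-2/p}$. This proves (15).

Now assume the hypotheses of Theorem 1, with $h=1$. Let $\rho'\in\{\bar\rho,\bar\rho_1\}$ be the density used in (1). By (15),

$$
e\le C\max(L^{-2},g\bar\rho)\to0,
$$

and, for either choice of $\rho'$,

$$
c\min(g,1)\le e/\rho'\le C(1+g).\tag{16}
$$

Eventually $g<1$. Otherwise (16) would give $\rho'\le Ce<1$, and then (1) would give $g\le\kappa a<1$, a contradiction.

Consequently $g\ln\rho'\le g\rho'\le Ce\to0$. By (1), the number $g/(\kappa a)-g\ln\rho'$ equals $\pm1$, so it eventually equals $+1$. In particular $g\le2\kappa a\to0$. By (16),

$$
\Big|g\Big(\frac1{\kappa a}+\ln\frac1e\Big)-1\Big|=g\,\Big|\ln\frac e{\rho'}\Big|\le g\,(C+|\ln g|)\to0.
$$

Thus (3) holds, and Theorem 2 gives Theorem 1. ∎

**Remark 1 (the homogeneous gas).** The same proof gives the thermodynamic version, [1, Theorem 1.4]. Replace $V_L$ by a Neumann square of side $L$. Then $\varphi=1/L$, the density $\rho$ is constant, and $e=4\pi g\rho$. Condition (3) follows as above, with $\rho'=\rho$.

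In Section 5, choose $\delta$ so that $\rho\ell^2=1/(4\pi\delta)$ is an integer, and let $L\to\infty$ through multiples of $\ell$. All squares are good, and Lemma 7 is trivial. The errors in Sections 4 and 5 depend on $N$ and $L$ only through $\rho$, so both bounds pass to the thermodynamic limit. The separate theorems of [1] on the density and on condensation are not treated here.

**Remark 2 (the confinement condition).** The hypothesis $h^2\bar\rho g\to0$ says that the interaction energy per particle is small compared with the transverse gap, which is how [1] interprets it. It cannot be replaced by $h^2\bar\rho_1g\to0$.

To see this, take $h=1$, $V=|x|^2$, $V^\perp=z^2$, $a=N^{-1/2}$ and $L=a^{-1/8}$, and use $\bar\rho_1\asymp a^{-3/4}$ in (1). Then $g/(\kappa a)\to1$ and $\bar\rho_1g\to0$, but $e\asymp a^{-1/4}\to\infty$.

Lemmas 3(i) and 5 do not use (3). Fix $\theta\in(0,1)$ and apply them with transverse potential $\theta^4z^2$, for which $\kappa$ becomes $\theta\kappa$. Use the coupling constant $\theta\kappa a$ and $b=2R=a^{3/4}$. Then $\eta\to0$ and $D(f)\le(1+o(1))8\pi\theta\kappa a$.

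By (10), restoring the potential $z^2$ costs this trial state at most $C_\theta$ per particle. So (15) gives $E/N\le C_\theta+C\sqrt\theta\,e$ eventually. Since $\theta$ is arbitrary, the ratio in (2) tends to $0$ along this sequence.
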